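\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\bk}{\mathbf k}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\dR}{d_{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\mn}[1]{\|#1\|_{(2L)}}

\title[The critical dimension for non-linear Gaussian functionals]{The critical dimension for Gaussian approximation of non-linear functionals of Gaussian processes}
\author{Claude}
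\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the dimension may grow in the Breuer--Major theorem. Consider a normalised sum of $n$ random vectors in $\R^d$ whose coordinates are bounded measurable functions, of Hermite rank at least $m\ge2$, of a vector-valued Gaussian sequence with correlations $O(k^{-\mu})$, $\mu>1/m$. Under non-degeneracy conditions, Gaussian approximation over hyper-rectangles holds for all such sums if and only if
\[
\log d=o(n^\gamma),\qquad \gamma=\min\Big\{\frac13,\ \frac\mu2,\ \frac{m\mu-1}{m-1}\Big\}.
\]
At the single value $\mu=2/(m+1)$, sufficiency is proved for every exponent below $\gamma$. Sufficiency follows from a Berry--Esseen bound that is polylogarithmic in $d$ and does not involve the dimension of the Gaussian sequence. For $\mu>2/3$ the bound is $\log^{3/2}(dn)/\sqrt n$, the rate for independent observations.
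\end{abstract}

\maketitle

\section{Introduction}

A Berry--Esseen bound tells us how many observations are needed before a normalised sum is nearly Gaussian. For a sum of $n$ vectors in $\R^d$, the answer depends on $d$ and on the memory of the observations. We measure the error by the hyper-rectangle distance
\[
\dR(X,Y)=\sup_A|\p(X\in A)-\p(Y\in A)|,
\]
where $A$ ranges over products of $d$ intervals. This is the distance that controls maxima and simultaneous confidence intervals. Our aim is to find the largest $d$ for which it can be guaranteed to be small when the data have long memory.

\subsection{Independent multivariate setting}
Chernozhukov, Chetverikov and Kato \cite{CCK13,CCK17} showed that $d$ may grow exponentially in a power of $n$. For bounded independent summands with non-degenerate covariance, the optimal error is $\log^{3/2}(d)/\sqrt n$ \cite{FK,CCK23,AL}. The critical dimension is therefore given by $\log d\asymp n^{1/3}$.

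\subsection{Univariate non-linear functionals of Gaussians}
Let $(G_k)$ be a stationary standard Gaussian sequence whose autocovariance is summable to the power $m$, and let $\varphi$ have Hermite rank $m$. The Breuer--Major theorem \cite{BM} states that $n^{-1/2}\sum_{k\le n}\varphi(G_k)$ is asymptotically normal; see \cite{Arc} for vector-valued $G_k$. For correlations of order $k^{-\mu}$ the condition reads $\mu>1/m$, which permits long memory when $m\ge2$. Rates of convergence are given in \cite{NP,NPY19,KN}, among others.

\subsection{High-dimensional non-linear functionals of Gaussians}
Let $G_1,\dots,G_n$ be jointly Gaussian, each with law $\mathcal N(0,I_p)$, and let $\Phi_k=(\varphi_{k,1},\dots,\varphi_{k,d}):\R^p\to\R^d$. We study
\begin{equation}\label{eq:S}
S_n=\frac1{\sqrt n}\sum_{k=1}^n\Phi_k(G_k),\qquad \Sigma=\cov(S_n),\qquad Z_n\sim\mathcal N(0,\Sigma).
\end{equation}
Basse-O'Connor and Kramer-Bang \cite{BK} raised the question of how sample size, dimension and dependence interact in this model. They treated $p=1$ and smooth functions with rapidly decaying Hermite coefficients. Their bound on $\dR(S_n,Z_n)$ contains a dimensional factor of at least $\exp(c\sqrt{\log d})$, and it tends to zero only if $\mu>2/3$ and $\log d=O(\log^2n)$.

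We show that the critical dimension is exponentially large throughout the Breuer--Major range. It is given by $\log d\asymp n^\gamma$, where for $m\ge2$
\begin{equation}\label{eq:gamma}
\gamma=\gamma(m,\mu)=
\begin{cases}
1/3,& \mu\ge 2/3,\\
\mu/2,& 2/(m+1)\le\mu\le 2/3,\\
(m\mu-1)/(m-1),& 1/m<\mu\le 2/(m+1).
\end{cases}
\end{equation}
The functions may be discontinuous, $p$ is arbitrary, and stationarity is not needed.

\subsection{Preliminaries}
Throughout, $n\ge3$, $[n]=\{1,\dots,n\}$ and
\[
\ell=\log(dn).
\]
For a vector or tensor, $|\cdot|$ is the Euclidean norm, $\|\cdot\|_1$ is the sum of the absolute values of the entries, and $\|\cdot\|_\infty$ is the largest of them. The letter $\xi$ denotes a standard Gaussian vector, and $Z_\Lambda\sim\mathcal N(0,\Lambda)$. For a covariance matrix $\Lambda$, let $\sigma_r^2(\Lambda)$ be the smallest eigenvalue among its principal submatrices of size at most $r$. This is never less than the smallest eigenvalue of $\Lambda$.

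A square integrable function has \emph{Hermite rank at least $m$} if it is orthogonal, under the law of $\xi$, to all polynomials of degree less than $m$. For smooth $\varphi$ this means $\E\nabla^a\varphi(\xi)=0$ for $0\le a<m$. We always assume that every $\varphi_{k,i}$ has Hermite rank at least $m$, and that $\rho:\mathbb Z\to[0,\infty)$ is an even function with
\[
\|\E[G_kG_j^\top]\|_{\rm op}\le\rho(k-j).
\]
We put $\rho_n(k)=\rho(k)\1_{\{|k|<n\}}$ and $\|\rho\|_s=(\sum_k\rho(k)^s)^{1/s}$. The following assumptions will be used.
\begin{itemize}
\item[(B)] The $\varphi_{k,i}$ are measurable with $|\varphi_{k,i}|\le1$, and $\cov(G_1,\dots,G_n)\succeq\eps I_{np}$ for some $\eps\in(0,1/2]$.
\item[(S)] The $\varphi_{k,i}$ are $C^{m+1}$ with $|\nabla^a\varphi_{k,i}|\le1$ for $1\le a\le m+1$.
\item[(D)] $m\ge2$ and $\rho(k)=K(1+|k|)^{-\mu}$ with $\mu>1/m$.
\end{itemize}
For a stationary sequence, the second part of (B) holds when the spectral density is bounded below. Fractional Gaussian noise with Hurst index $H\in(1/2,1)$ has this property, and its autocovariance is positive and of exact order $(1+|k|)^{2H-2}$ \cite{PT}.

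Constants $c,C>0$ depend only on $m,\mu,K,\eps$ and on other parameters declared fixed. They never depend on $n,d,p$. Given $\sigma\in(0,1]$, we write $x\lesssim y$ for $x\le C\sigma^{-C}y$.

In the definition of $\dR$ it suffices to take $A=\prod_i[a_i^-,a_i^+]$ with finite $a_i^-<a_i^+$. For such $A$, let
\[
\Delta_A(x)=\max_i\max\{x_i-a_i^+,\,a_i^--x_i\},\qquad A^s=\{\Delta_A\le s\}.
\]
Nazarov's inequality \cite[Lem.~A.1]{CCK17} states that a Gaussian vector $X$ in $\R^d$ with all variances at least $\sigma^2$ satisfies
\begin{equation}\label{eq:Naz}
\p(s\le\Delta_A(X)\le s+u)\le Cu\sqrt\ell/\sigma,\qquad s\in\R,\ u>0.
\end{equation}

\section{Main Results}\label{sec:main}

Let $\Sigma^0=n^{-1}\sum_k\cov(\Phi_k(\xi))$. This matrix does not involve the temporal dependence.

\begin{theorem}\label{thm:upper}
Assume {\rm(B)} and $\sigma^2_{2m+3}(\Sigma^0)\ge\sigma^2$.
\begin{itemize}
\item[(i)] If $m\in\{1,2\}$ and $\|\rho\|_m\le K$, then
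\[
\dR(S_n,Z_n)\lesssim\frac{\log^{3/2}(dn)}{\sqrt n}\,\|\rho_n\|_{3/2}^3 .
\]
\item[(ii)] If {\rm(D)} holds with $\mu\ne2/(m+1)$, then
\[
\dR(S_n,Z_n)\lesssim\frac{\log^{3/2}(dn)}{\sqrt n}+\frac{\log^2(dn)}{n^{\mu}}+\frac{\log^{m-1}(dn)}{n^{m\mu-1}} .
\]
\end{itemize}
\end{theorem}

The bound in (ii) tends to zero exactly when $\log d=o(n^\gamma)$. The next theorem shows that this restriction cannot be relaxed.

\begin{theorem}\label{thm:lower}
Let $m\ge2$ and $\mu>1/m$. There are a stationary Gaussian sequence with values in $\R^{m+1}$ and a non-zero function $\varphi$ of Hermite rank at least $m$, satisfying {\rm(B)} and {\rm(D)} with constants independent of $n$, and a constant $C_0$, with the following property. If the coordinates of $S_n$ are $d$ independent copies of the normalised partial sum of $\varphi$ along this sequence, then
\[
\dR(S_n,Z_n)\ge1/11\qquad\text{whenever $n$ is large and }\log d\ge C_0n^\gamma .
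\]
\end{theorem}

\begin{corollary}\label{cor:iff}
Let $m\ge2$, $\mu>1/m$, $\mu\ne2/(m+1)$, and let $d=d(n)$. The following are equivalent.
\begin{itemize}
\item[(i)] $\dR(S_n,Z_n)\to0$ for every sequence of models \eqref{eq:S} that satisfies the assumptions of Theorem~\ref{thm:upper}(ii) with some $K,\eps,\sigma$ independent of $n$.
\item[(ii)] $\log d=o(n^\gamma)$.
\end{itemize}
If $\mu=2/(m+1)$, then (i) still implies (ii), and (i) holds if $\log d=O(n^{\gamma'})$ for some $\gamma'<\gamma$.
\end{corollary}

\begin{remark}
Each regime in \eqref{eq:gamma} has its own cause, made precise in the proof of Theorem~\ref{thm:lower}.

\noindent\textbf{1.} \emph{Skewness} gives the exponent $1/3$, as for independent data.

\noindent\textbf{2.} \emph{A random variance} gives $\mu/2$. The function $\varphi^2-\E\varphi(\xi)^2$ may have rank one, whatever the rank of $\varphi$. The conditional variance of the sum then fluctuates by $n^{-\mu/2}$. This regime is absent for $m=2$.

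\noindent\textbf{3.} \emph{A rare drift} gives $(m\mu-1)/(m-1)$. Among $d$ Gaussian series, one is shifted by about $\theta=\sqrt{\log d}\,n^{-\mu/2}$ over the whole sample. This moves its sum by $\sqrt n\,\theta^m$, which can exceed the size $\sqrt{\log d}$ of a Gaussian maximum.
\end{remark}

\begin{remark}
For $m=2$, Theorem~\ref{thm:upper}(i) gives $\ell^{3/2}/\sqrt n$ if $\mu>2/3$, and $(\ell/n^{2\mu-1})^{3/2}$ if $1/2<\mu<2/3$. These powers of $n$ agree with the exact univariate total variation rates for the quadratic variation of fractional Brownian motion \cite{NP}. Given the power of $n$, Theorem~\ref{thm:lower} shows that the power of $\ell$ cannot be lowered.
\end{remark}

If a slower rate is accepted, the non-degeneracy assumptions can be weakened. In particular, smooth functions require no lower bound on the covariance of $(G_k)$.

\begin{theorem}\label{thm:weak}
Assume {\rm(D)} with $\mu\ne2/(m+1)$, and either {\rm(B)} or {\rm(S)}.
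\begin{itemize}
\item[(i)] If $\sigma_2^2(\Sigma)\ge\sigma^2$, then $\dR(S_n,Z_n)\lesssim(\ell/n^\gamma)^{1/4}$.
\item[(ii)] If $\min_i\Sigma_{ii}\ge\sigma^2$, then $\dR(S_n,Z_n)\lesssim\ell/n^{\gamma/3}$.
\end{itemize}
\end{theorem}

The dependence on $d$ remains polylogarithmic for unbounded functions with light tails, such as polynomials of bounded degree.

\begin{corollary}\label{cor:unb}
Fix $s>0$, and replace $|\varphi_{k,i}|\le1$ in {\rm(B)} by $\E\exp(|\varphi_{k,i}(\xi)|^s)\le2$. Then Theorem~\ref{thm:upper} holds with both bounds multiplied by $\ell^C$.
\end{corollary}

\subsection{Statistical Applications}
In both examples the Gaussian input is fractional Gaussian noise with $H\in[1/2,3/4)$, $H\ne2/3$. Theorem~\ref{thm:upper}(i) with $m=2$ then gives
\begin{equation}\label{eq:fgn}
\dR(S_n,Z_n)\le C\big(\ell/n^{\min\{1/3,\,3-4H\}}\big)^{3/2}.
\end{equation}

\subsubsection{Sign correlations}
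To test whether $p$ long-memory series are independent, one may use the largest of the $d=\binom p2$ statistics $n^{-1/2}|\sum_k\sgn(G_{k,a}G_{k,b})|$, $a<b$. Under the null hypothesis the functions $\sgn(x_ax_b)$ have rank two and $\Sigma^0=I_d$. Hence \eqref{eq:fgn} bounds the error in the level of the test with Gaussian critical values, and $p$ may be exponentially large.

\subsubsection{Empirical characteristic functions}
Let $p=1$ and $\varphi_i(x)=\cos(t_ix)-e^{-t_i^2/2}$, where $t_1\ge2$ and $t_{i+1}-t_i\ge2$. Then
\[
\Sigma^0_{ii'}=\tfrac12e^{-(t_i-t_{i'})^2/2}(1-e^{-t_it_{i'}})^2,
\]
and diagonal dominance gives $\Sigma^0\succeq I_d/3$. So \eqref{eq:fgn} holds with a constant independent of the frequencies. The corresponding constant in \cite{BK} depends on the largest frequency.

\subsection{Generality of the Setting}
Independent centred random vectors can always be written as $\Phi_k(|G_k|)$ with independent scalar $G_k$, and such functions have rank at least two. Thus Theorem~\ref{thm:upper}(i) covers bounded independent summands.

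The lower bound on the covariance in (B) cannot simply be deleted, even for $d=p=1$. Take independent standard normal $\xi_0,\xi_1,\dots$ and $\delta=e^{-n}$. Put $G_{2j-1}=\xi_j$ and $G_{2j}=\sqrt{1-\delta^2}\,\xi_j+\delta\xi_0$, and let $\varphi$ be the centred version of $\frac12\cos(x/\delta)$. Then (D) holds with $m=2$ and any $\mu>1/2$. Conditioning on $\xi_0$ shows that $S_n$ converges to a Gaussian mixture with variance $(1+\cos\xi_0)/8$.

Some questions are left open. The examples in Theorem~\ref{thm:lower} have $p$ proportional to $d$, and we do not claim that $\gamma$ is critical when $p$ is fixed. Nor do we claim optimality of the exponent $\gamma/3$ for unrestricted $\Sigma$, or of the rate in Theorem~\ref{thm:upper}(ii) when $\mu<2/3$.

\subsection{Methodology and Structure}
The approach of \cite{BK} bounds the largest entry of the error in a Stein kernel, using \cite{FK}. Under long memory, this maximum is typically attained at coordinates that have no influence on whether $S_n$ lies in the rectangle. We replace it by an average against \emph{Gibbs weights}, which select the coordinates closest to leaving the rectangle. The weights depend on the data. The main step is to show that the weighted errors satisfy a closed system of inequalities, which is a contraction when $\ell\ll n^\gamma$.

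Several ingredients are known. Gaussian interpolation with a soft maximum is used in \cite{CCK13}, and our self-bounding step resembles high-temperature arguments for spin glasses \cite{Tal}. Integrating by parts $m$ times to exploit the Hermite rank appears in \cite{NN,KN}. We smooth the functions by splitting off white noise; a related Ornstein--Uhlenbeck smoothing is used in \cite{MPZ}. Lemma~\ref{lem:apriori} follows the scheme of \cite{AW}. Lemma~\ref{lem:rect} develops the argument behind Nazarov's inequality, and its part (ii) is close to estimates in \cite{FKLZ,AL,CCKK}.

Section~\ref{sec:lit} reviews related work. Section~\ref{sec:general} proves a general interpolation theorem, and Section~\ref{sec:proofs} deduces the results above from it.

\section{Related Literature}\label{sec:lit}

\subsection{The Multivariate Independent Case}
For bounded summands and non-degenerate covariance, the rate $\log^{3/2}(d)/\sqrt n$ was obtained in \cite{CCK23} up to a factor $\log n$, which was removed in \cite{AL}. Conditions on small principal submatrices were introduced in \cite{FKLZ}. Nearly $n^{-1/2}$ rates for arbitrary covariance matrices are proved in \cite{LM,CCKK}, and \cite{CCKK} also gives the sharp rate under a pairwise correlation gap.

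\subsection{The Multivariate Dependent Case}
Rectangle approximations for weakly dependent series are given in \cite{ZW,CCW}. For Gaussian functionals, \cite{NPY22} bounds the convex distance with polynomial dependence on $d$. The closest works to ours are \cite{BK} and \cite{ZKW}. The assumptions of \cite{BK} are not contained in ours, since they allow certain unbounded functions with no spectral condition. Zhai, Kolar and Wu \cite{ZKW} treat sample covariance and precision matrices of long-memory series, under different dependence conditions. They allow $\log d$ to grow like a power of $n$ not exceeding $1/5$. We know of no earlier result that identifies the critical dimension under long memory, or that gives polylogarithmic bounds there for general measurable functions.

\section{Proof of Main Result \& Gaussian Calculus}\label{sec:general}

\subsection{Integration by Parts and Gibbs Weights}
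Let $Y=(Y_1,\dots,Y_n)$ be jointly Gaussian with $Y_k\sim\mathcal N(0,I_p)$. Assume that $R_{kj}=\E[Y_kY_j^\top]$ satisfies $\|R_{kj}\|_{\rm op}\le2\rho(k-j)$. For a function $F$ on $(\R^p)^n$ with values in a Euclidean space, let $\nabla_j$ be the gradient in the $j$th variable, and put
\[
D_kF=\sum_jR_{kj}\nabla_jF .
\]
This is the Malliavin derivative in the direction of $Y_k$. All derivatives to which we apply the next two formulas are bounded.

Suppose that $g$ has Hermite rank at least $q\ge1$, and let $J(s)=\E\langle g(sY_k+\sqrt{1-s^2}\xi),F(Y)\rangle$ with $\xi$ independent of $Y$. Gaussian interpolation gives $J^{(a)}(s)=\E\langle\nabla^ag(sY_k+\sqrt{1-s^2}\xi),D_k^aF(Y)\rangle$, which vanishes at $s=0$ for $a<q$. By Taylor's formula,
\begin{equation}\label{eq:ibp}
\E\langle g(Y_k),F\rangle=\E\langle\tilde g(Y_k),D_k^qF\rangle,\qquad
\tilde g(y)=\int_0^1\frac{(1-s)^{q-1}}{(q-1)!}\,\E\nabla^qg(sy+\sqrt{1-s^2}\xi)\,ds .
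\end{equation}
Note that $|\tilde g|\le\sup|\nabla^qg|$ and $|\nabla\tilde g|\le\sup|\nabla^{q+1}g|$. Similarly, for real $F,F'$ and an independent copy $Y'$ of $Y$,
\begin{equation}\label{eq:cov}
\cov(F,F')=\int_0^1\sum_k\E\langle\nabla_kF(sY+\sqrt{1-s^2}Y'),D_kF'(Y)\rangle\,ds .
\end{equation}

An array $(\nu_I)$ indexed by $I=(i_1,\dots,i_r)\in[d]^r$ is \emph{dominated} by $w\in[0,\infty)^d$ if
\[
\sum_{I:\,i_s=i}|\nu_I|\le w_i\qquad\text{for every position $s\in[r]$ and every }i\in[d].
\]
Given a rectangle $A$, scales $\tau_1,\dots,\tau_d>0$ and $\lambda>0$, define the following functions of $x\in\R^d$, for $i\in[d]$ and $\alpha\in[2d]$:
\begin{gather*}
y_i=(x_i-a_i^+)/\tau_i,\qquad y_{d+i}=(a_i^--x_i)/\tau_i,\qquad y^*=\max_\alpha y_\alpha,\qquad\delta_\alpha=y^*-y_\alpha,\\
W_\lambda=\sum_\alpha e^{-\lambda\delta_\alpha},\qquad F_\lambda=\log\sum_\alpha e^{\lambda y_\alpha}=\lambda y^*+\log W_\lambda,\qquad w^\lambda_\alpha=e^{-\lambda\delta_\alpha}/W_\lambda .
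\end{gather*}
The \emph{Gibbs weight} with parameters $(A,\tau,\lambda)$ is
\[
\varpi_i=1/d+w_i^\lambda+w_{d+i}^\lambda+w_i^{2\lambda}+w_{d+i}^{2\lambda},\qquad\text{so that }\sum_i\varpi_i=3 .
\]
We say that it has \emph{level} $L$ if $2\lambda/\min_i\tau_i\le\sqrt L$.

The $r$th derivative of $F_\lambda$ in the variables $\lambda y_\alpha$ is a linear combination of arrays indexed by the partitions of $[r]$. Each array is the law of $r$ indices that are equal within blocks, independent between blocks, and distributed according to $w^\lambda$. Moreover $w^\lambda$ is itself the first derivative. At level $L$, it follows for $r\ge1$ that
\begin{equation}\label{eq:gibbs}
\nabla^rF_\lambda,\quad\nabla^rF_{2\lambda}\quad\text{and}\quad(\partial_{i_1}\cdots\partial_{i_r}\varpi_{i_0})_{i_0,\dots,i_r}\quad\text{are dominated by }C_rL^{r/2}\varpi .
\end{equation}

\subsection{General Main Result}
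Let $f_k:\R^p\to\R^d$ have coordinates of Hermite rank at least $m$, and let $c_k$ map $\R^p$ to the positive semi-definite $d\times d$ matrices. Assume that all entries of $f_k$ and $c_k$ are $C^{m+1}$, with derivatives of orders $1,\dots,m+1$ bounded in Euclidean norm by a fixed constant. For $t\in[0,1]$ put
\begin{gather*}
T=\frac1{\sqrt n}\sum_kf_k(Y_k),\qquad\Gamma=\frac1n\sum_kc_k(Y_k),\\
\Sigma=\cov(T)+\E\Gamma,\qquad\Lambda_t=t\Gamma+(1-t)\Sigma+n^{-2}I_d .
\end{gather*}
For bounded measurable $g$ on $\R^d$ and $I\in[d]^r$, $r\ge0$, let $[g]_I$ be the partial derivative $\partial_I$ of $x\mapsto\E g(x+Z_\Lambda)$, evaluated at $(x,\Lambda)=(\sqrt tT,\Lambda_t)$. It is a function of $Y$ and $t$. We consider two cases, each with its own error function.
\begin{itemize}
\item[(I)] $m\in\{1,2\}$ and $\|\rho\|_m\le K$. Here $\cE(L)=L^{3/2}n^{-1/2}\|\rho_n\|_{3/2}^3$.
\item[(II)] (D) holds with $m\ge3$, $m\mu\le2$ and $\mu\ne2/(m+1)$. Here
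\[
\cE(L)=L^{3/2}n^{-1/2}+L^2n^{-\mu}+L^{m-1}n^{1-m\mu}.
\]
\end{itemize}

\begin{theorem}\label{thm:general}
Assume {\rm(I)} or {\rm(II)}. Let $h:\R^d\to[0,1]$ be measurable and $\Psi(t)=\E[h]_\emptyset$. Fix $t\in(0,1)$, $M\ge1$ and $L\ge\ell$ with $\cE(L)\le c$. Let $\varpi$ be a Gibbs weight of level $L$ and put $\pi_i=[\varpi_i]_\emptyset$. Suppose that, outside an event of probability at most $(dn)^{-4m-4}$, the array $([h]_I)_{I\in[d]^r}$ is dominated by $ML^{r/2}\pi$ for all $1\le r\le2m+2$. Then
\[
|\Psi'(t)|\le CM\cE(L).
\]
\end{theorem}

We state four lemmas first. The first three are proved at the end of this section, and the fourth in Appendix~\ref{app}.

Let $\bar\rho_a=n^{-1}\sum_{|k|<n}\rho(k)^a$. For $1\le a\le m$ and $\bk=(k_1,\dots,k_a)\in[n]^a$, put
\begin{equation}\label{eq:V}
V_{\bk,i}=D_{k_1}\cdots D_{k_a}T_i=\frac1{\sqrt n}\sum_jg_{j,i}(Y_j),\qquad g_{j,i}=(R_{k_1j}\otimes\dots\otimes R_{k_aj})\nabla^af_{j,i}.
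\end{equation}
We call $a$ the length of $\bk$. The function $g_{j,i}$ has Hermite rank at least $m-a$. It is bounded, together with its derivatives up to order $m-a$, by $C\omega_j$, where $\omega_j=\prod_{s\le a}\rho(k_s-j)$. By H\"older's inequality, $\sum_j\omega_j\le n\bar\rho_a$. Define
\[
\vartheta_a=\max_{\bk\in[n]^a}\frac1n\sum_{j,j'}\omega_j\omega_{j'}\rho(j-j')^{m-a}.
\]

\begin{lemma}\label{lem:tri}
In case {\rm(II)}, $\vartheta_a\le C\big(n^{-1}+n^{-a\mu}(n^{-\mu}+n^{1-m\mu})\log n\big)$ for $1\le a<m$.
\end{lemma}

\begin{lemma}\label{lem:apriori}
In case {\rm(II)}, let $L\ge\ell$, $\cE(L)\le1$ and $\theta=\sqrt L\,n^{-\mu/2}$. Outside an event of probability at most $(dn)^{-4m-4}$, we have $\sqrt L\,|V_{\bk,i}|\le C\theta^a$ for all $i$ and all $\bk$ of length $a\le m/3$.
\end{lemma}

Call a covariance matrix $\Lambda$ \emph{$(r,\sigma)$-regular} if $\sigma_r^2(\Lambda)\ge\sigma^2$ and $\max_i\Lambda_{ii}\le\sigma^{-2}$. Call the scales $\tau$ \emph{admissible} if $|\Lambda_{ii}/\tau_i^2-1|\le\sigma^4/4$ for all $i$.

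\begin{lemma}\label{lem:rect}
There is $\lambda_0$, depending only on $\sigma$ and $\ell$, with $\sqrt\ell\le\lambda_0\lesssim\sqrt\ell$ and the following property. Let $\Lambda$ be $(2,\sigma)$-regular, $\tau$ admissible, $A$ a rectangle, $x\in\R^d$ and $X=x+Z_\Lambda$.
\begin{itemize}
\item[(i)] $\E W_\lambda(X)\le6$ for all $\lambda\ge\lambda_0$.
\end{itemize}
Fix $r\ge1$, suppose also that $\Lambda$ is invertible and $(r+1,\sigma)$-regular, and let $P(x)=\p(x+Z_\Lambda\in A)$.
\begin{itemize}
\item[(ii)] $\|\nabla^rP(x)\|_1\lesssim\ell^{r/2}\big(\p(|\Delta_A(X)|\le\ell^{-1/2})+1/n\big)$.
\item[(iii)] $\nabla^rP(x)$ is dominated by $M\ell^{r/2}\,\E\varpi(X)$, where $M\lesssim1$ and $\varpi$ has parameters $(A,\tau,\lambda_0)$.
\end{itemize}
\end{lemma}

The last lemma is a variant of results in \cite{CCK23,AL,CCKK}, in the form we need.

\begin{lemma}\label{lem:indep}
Let $X_1,\dots,X_n$ be independent centred vectors in $[-2,2]^d$, and let $S=n^{-1/2}\sum_kX_k$. If $\Lambda=\cov(S)+n^{-2}I_d$ is $(5,\sigma)$-regular, then $\dR(S,Z_\Lambda)\lesssim\ell^{3/2}/\sqrt n$.
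\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $\cE=\cE(L)$. We may take $c\le1$, so that $L\le n^{1/3}$. We always have $|V_{\bk,i}|\le C\sqrt n$, and $|[h]_I|\le Cn^r$ for $I\in[d]^r$ because $\Lambda_t\succeq n^{-2}I_d$. Hence the exceptional events in the hypothesis and in Lemma~\ref{lem:apriori} contribute at most $C/n$ to \eqref{eq:prod} and \eqref{eq:first} below.

\emph{Step 1: weighted products.} For $\bk$ of length $a$, put
\[
U_{\bk,i}=\sqrt L\,|V_{\bk,i}|+L\bar\rho_a,\qquad u_a=\max_{\bk\in[n]^a}\Big(\E\sum_i\pi_iU_{\bk,i}^2\Big)^{1/2}.
\]
Let $\theta=1$ in case (I) and $\theta=\sqrt L\,n^{-\mu/2}\le1$ in case (II). Define the finite number
\[
\Theta=\frac1n+\sqrt{Ln}\max_{a,b\ge1,\ a+b\le m}u_au_b\,\theta^{m-a-b},
\]
where the maximum is zero if $m=1$. Let $(\nu_I)$ be a random array dominated by $\pi$. Let $\bk_1,\dots,\bk_v$, with $v\ge2$, have lengths adding up to $m$, and let $s_1,\dots,s_v$ be any positions in $I$. We claim that
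\begin{equation}\label{eq:prod}
\sqrt{Ln}\;\E\sum_I|\nu_I|\,U_{\bk_1,i_{s_1}}\cdots U_{\bk_v,i_{s_v}}\le C\Theta .
\end{equation}
Keep the two factors of greatest length. Any other factor has length $a\le m/3$, and occurs only in case (II). There $a\mu<1$ and $L\le n^{\mu/2}$, so $L\bar\rho_a\le CLn^{-a\mu}\le C\theta^a$. By Lemma~\ref{lem:apriori}, such a factor is at most $C\theta^a$ off the exceptional event. The Cauchy--Schwarz inequality and domination, applied to the two remaining factors, give \eqref{eq:prod}.

By the heat equation,
\[
D_k[g]_I=\sqrt t\sum_iD_kT_i\,[g]_{Ii}+\frac t2\sum_{i,i'}D_k\Gamma_{ii'}\,[g]_{Iii'} .
\]
Iterating, $D_k^q[g]_I$ is a sum over the partitions of $[q]$. A block of size $a$ either contributes a factor $\sqrt t\,D_k^aT_i$ and appends a summation index $i$ to $I$, or contributes $\frac t2D_k^a\Gamma_{ii'}$ and appends $i,i'$. Note that $|D_k^a\Gamma_{ii'}|\le C\bar\rho_a$. For $g=h$ by hypothesis, and for $g=\varpi_i$ by \eqref{eq:gibbs}, the resulting arrays are dominated by multiples of $\pi$, with a factor $\sqrt L$ for each appended index. Including these factors, \emph{each block of size $a$ is bounded by $C\sqrt t$ times a factor $U$ of length $a$.}

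\emph{Step 2: the derivative of $\Psi$.} By \eqref{eq:ibp} with $q=m$,
\[
2\Psi'(t)=\frac1{\sqrt{tn}}\sum_{k,i}\E\langle\tilde f_{k,i}(Y_k),D_k^m[h]_i\rangle+\sum_{i,i'}\E\big[(\Gamma-\Sigma)_{ii'}[h]_{ii'}\big].
\]
Expand $D_k^m[h]_i$ as in Step 1. Partitions with at least two blocks contribute at most $CM\Theta$, by \eqref{eq:prod}. The one-block term containing $\Gamma$ contributes at most $CM\sqrt n\,L^{3/2}\bar\rho_m\le CML^{3/2}/\sqrt n$. The other one-block term equals $\sum_{i,i'}\E[Q_{ii'}[h]_{ii'}]$, where
\begin{equation}\label{eq:Q}
Q_{ii'}=\frac1n\sum_{k,j}\langle\tilde f_{k,i}(Y_k),R_{kj}^{\otimes m}\nabla^mf_{j,i'}(Y_j)\rangle .
\end{equation}
By \eqref{eq:ibp} again, $\E Q=\cov(T)$, so $Q+\Gamma-\Sigma$ is centred. Since $\rho^m$ is summable, $|Q_{ii'}|\le C$ and $|\nabla_k(Q+\Gamma)_{ii'}|\le C/n$. Formula \eqref{eq:cov} and Step 1 now give
\[
\Big|\sum_{i,i'}\E\big[(Q+\Gamma-\Sigma)_{ii'}[h]_{ii'}\big]\Big|\le C\max_k\E\sum_{i,i'}|D_k[h]_{ii'}|\le CMLu_1+\frac Cn .
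\]
Altogether,
\begin{equation}\label{eq:first}
|\Psi'(t)|\le CM\big(L^{3/2}n^{-1/2}+Lu_1+\Theta\big).
\end{equation}

\emph{Step 3: a self-bounding inequality.} Fix $\bk$ of length $a<m$ and put $q=m-a$. Write one factor of $|V_{\bk,i}|^2$ as in \eqref{eq:V} and apply \eqref{eq:ibp}. By the Leibniz rule,
\[
\E\sum_i\pi_i|V_{\bk,i}|^2\le\frac C{\sqrt n}\sum_j\omega_j\sum_{b=0}^q\E\sum_i|D_j^{q-b}\pi_i|\,|D_j^bV_{\bk,i}| .
\]
For $b=q$, we use $|D_j^qV_{\bk,i}|\le Cn^{-1/2}\sum_{j'}\omega_{j'}\rho(j-j')^q$. These terms contribute at most $C\vartheta_a$. For $b<q$, note that $D_j^bV_{\bk,i}=V_{(j,\dots,j,\bk),i}$ has length $a+b$. Expanding $D_j^{q-b}\pi_i$ produces at least one further factor $U$, and all lengths add up to $m$. By \eqref{eq:prod}, the expectation is at most $C\Theta/(L\sqrt n)$. Since $\sum_j\omega_j\le n\bar\rho_a$, we obtain
\begin{equation}\label{eq:loop}
u_a^2\le C\big(L\vartheta_a+L^2\bar\rho_a^2+\bar\rho_a\Theta\big),\qquad1\le a<m .
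\end{equation}

\emph{Step 4: closing the inequalities.} By \eqref{eq:first}, it remains to prove $Lu_1+\Theta\le C\cE$. For $m=1$ this holds because $|V_{k,i}|\le C/\sqrt n$.

Let $m=2$. Young's convolution inequality gives $n\vartheta_1\le\|\rho_n\|_{3/2}^3$. H\"older's inequality gives $\eta:=\sqrt{Ln}\,\bar\rho_1\le C\cE^{1/3}$. Since $L^2\bar\rho_1=\eta L^{3/2}/\sqrt n$, \eqref{eq:loop} yields
\[
\Theta=n^{-1}+\sqrt{Ln}\,u_1^2\le C(\cE+\eta^2\cE+\eta\Theta).
\]
For small $c$ this gives $\Theta\le C\cE$. Finally, $Lu_1\le L^{3/2}n^{-1/2}+\sqrt{Ln}\,u_1^2\le C\cE$.

In case (II), write $\cE=\eta_0+\eta_1^2+\eta_2^2$ with
\[
\eta_0=L^{3/2}n^{-1/2},\qquad\eta_1=Ln^{-\mu/2},\qquad\eta_2=L^{(m-1)/2}n^{(1-m\mu)/2},
\]
and put $z=\sqrt{\cE+\Theta}$. Recall that $\log n\le L$, $m\ge3$ and $\mu<1$. Hence $\bar\rho_a\le C(n^{-a\mu}+L/n)$ and $L^2\bar\rho_a\le C\eta_1^2$, while Lemma~\ref{lem:tri} gives $L\vartheta_a\le C(L/n+n^{-a\mu}\cE)$. So \eqref{eq:loop} implies
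\[
u_a\le C\big(\sqrt{L/n}\,(1+z)+n^{-a\mu/2}z\big).
\]
Insert this into the definition of $\Theta$. As $a+b\ge2$, we have $\sqrt{Ln}\,n^{-(a+b)\mu/2}\theta^{m-a-b}\le\eta_2$, and therefore
\[
z^2\le\cE+C\big(\eta_0(1+z)^2+\eta_1z(1+z)+\eta_2z^2\big)\le C\cE+\big(\tfrac14+C\sqrt\cE\big)z^2 .
\]
For small $c$ we get $z^2\le C\cE$. Then $Lu_1\le C(\eta_0(1+z)+\eta_1z)\le C\cE$.
\end{proof}

\subsubsection{Proofs of Technical Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:tri}]
Put $q=m-a$. By H\"older's inequality we may take $k_1=\dots=k_a=k$. Consider the three distances between $k,j,j'$. If the largest is $N-1$, the second largest is at least $(N-1)/2$. The largest and the smallest determine $(j,j')$ up to a bounded number of choices. Hence
\begin{align*}
n\vartheta_a&\le C\sum_{N\le n}\Big(N^{-2a\mu}\sum_{s\le N}s^{-q\mu}+N^{-m\mu}\sum_{s\le N}s^{-a\mu}\Big)\\
&\le C\sum_{N\le n}\Big(N^{1-(m+a)\mu}+N^{-m\mu}\log(2N)+N^{-2a\mu}(1+\1_{\{q\mu=1\}}\log N)\Big).
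\end{align*}
The first term sums to at most $C(1+n^{2-(m+a)\mu}\log n)$, and the second to at most $C$. The third sums to at most $C(1+n^{1-(a+1)\mu}\log n)$. For $a\ge2$ this is because it is bounded by $CN^{-(a+1)\mu}$. For $a=1$ it is because $q\mu=1$ and $2\mu=1$ together would force $\mu=2/(m+1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
Fix $i$ and $\bk$ of length $a\le m/3$. Put $q=m-a$ and $\mn F=(\E|F|^{2L})^{1/(2L)}$. By Markov's inequality, a union bound and $L\ge\ell$, it suffices to show
\begin{equation}\label{eq:goal}
\mn{V_{\bk,i}}\le CL^{(a-1)/2}n^{-a\mu/2}.
\end{equation}
We have $L\le n^{\mu/2}$, $L^{m-1}\le n^{m\mu-1}$, $a\mu\le2/3$ and $q\mu<2$.

The $N$th largest of the $\omega_j$ is at most $CN^{-a\mu}$. So the $\lfloor\sqrt n\rfloor$ terms of \eqref{eq:V} with the largest $\omega_j$ contribute at most $Cn^{-a\mu/2}$. Let $F$ be the sum of the other terms. Their $N$th largest weight is at most $C(\sqrt n+N)^{-a\mu}$.

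Write $Y_j=P_jX$, where $X$ is standard Gaussian and $P_kP_j^\top=R_{kj}$, and regard $F$ as a function of $X$. Let $X^0,\dots,X^q$ be further independent standard Gaussian vectors, with $X^0$ in the target space of $F$. Pisier's inequality \cite[Thm~2.2]{Pis} states that $\mn{F-\E F}\le\frac\pi2\mn{\nabla F(X)[X^1]}$. Since $\E\nabla^bF=0$ for $b<q$, it can be applied $q$ times. Also $|v|\le CL^{-1/2}\mn{\langle v,X^0\rangle}$ for a fixed vector $v$. Thus
\[
\mn F\le CL^{-1/2}\mn{\langle\nabla^qF(X),X^0\otimes\dots\otimes X^q\rangle}.
\]
Lata{\l}a's inequality \cite[Thm~1]{Lat} states that, for a fixed tensor $\mathbf A$,
\[
\mn{\langle\mathbf A,X^0\otimes\dots\otimes X^q\rangle}\le C_q\sum_{\cP}L^{|\cP|/2}\sup\Big\langle\mathbf A,\bigotimes_{B\in\cP}x_B\Big\rangle .
\]
Here $\cP$ ranges over the partitions of $\{0,\dots,q\}$, and $x_B$ ranges over unit tensors in the slots belonging to $B$. We apply this conditionally on $X$.

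Let $x_{B,j}$ be the result of applying $P_j$ to every non-zero slot of $x_B$. Then
\begin{equation}\label{eq:pair}
\Big\langle\nabla^qF(X),\bigotimes_Bx_B\Big\rangle\le\frac C{\sqrt n}\sum_j\omega_j\prod_B|x_{B,j}|,
\end{equation}
where $j$ ranges over the terms of $F$. Let $b=|B\setminus\{0\}|$, and let $J$ be a set of $N$ indices. For suitable unit tensors $v_j$, and with $P_j^{\otimes b}$ acting on the non-zero slots,
\[
\sum_{j\in J}|x_{B,j}|=\Big\langle x_B,\sum_{j\in J}(P_j^{\otimes b})^\top v_j\Big\rangle\le C\Big(\sum_{j,j'\in J}\rho(j-j')^b\Big)^{1/2}\le C\Big(N\sum_{s\le N}s^{-b\mu}\Big)^{1/2}.
\]
So the $N$th largest of the $|x_{B,j}|$ is at most $CN^{-b\mu/2}$ if $b\mu<1$, and at most $C\sqrt{\log(n)/N}$ otherwise. We insert these bounds into \eqref{eq:pair} by the rearrangement inequality. For $0\le s<1$, splitting at $N=\sqrt n$ gives
\[
\frac1{\sqrt n}\sum_{N\le n}(\sqrt n+N)^{-a\mu}N^{-s}\le Cn^{-a\mu/2}\Big(n^{-s/2}+n^{(1-a\mu)/2-s}(1+\1_{\{a\mu+s=1\}}\log n)\Big).
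\]

Suppose first that all blocks have $b\mu<1$. Take $s=q\mu/2$ and use $|\cP|-1\le q$. The contribution of $\cP$ to $\mn F$ is at most
\[
Cn^{-a\mu/2}\Big((Ln^{-\mu/2})^{q/2}+L^{q/2}n^{(1-m\mu)/2}(1+\1_{\{(m+a)\mu=2\}}\log n)\Big).
\]
Here $L^{q/2}n^{(1-m\mu)/2}\le L^{(1-a)/2}$. The logarithm can occur only if $a\ge2$, and then $\log n\le L^{a-1}$. This agrees with \eqref{eq:goal}.

Otherwise exactly one block has $b\mu\ge1$, since $q\mu<2$. Put $q'=q-b$, so that $q'\mu<1$ and $|\cP|-1\le q'+1$. With $s=(1+q'\mu)/2$, the contribution is at most
\[
Cn^{-a\mu/2}\sqrt L\,\log^{3/2}(n)\Big(n^{-1/4}(Ln^{-\mu/2})^{q'/2}+n^{-a\mu/2}(Ln^{-\mu})^{q'/2}\Big).
\]
This is at most $Cn^{-a\mu/2}$, because $\sqrt L\le n^{\mu/4}$ and $\mu<1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rect}]
Let $\zeta=e^{-\kappa\ell}$, where $\kappa\ge2$ is arbitrary but fixed. Let $\alpha^*(x)$ be the first index that maximises $y_\alpha(x)$. Functions inside expectations are evaluated at $X$.

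\emph{Step 1: moving one face.} We show that, for some $\beta=C\sigma^{-5}\ge1$, all measurable $\psi:\R^d\to[0,1]$ and all $u>0$,
\begin{equation}\label{eq:push}
\E[\psi\1_{\{\delta_\alpha\le u\}}]\le e^{\beta u\sqrt\ell}\big(\E[\psi^{\beta u}\1_{\{\alpha^*=\alpha\}}]+\zeta\big),\qquad\psi^s(x)=\sup_{\|z\|_\infty\le s}\psi(x+z).
\end{equation}
For $\alpha'\ne\alpha$, regularity and admissibility give
\[
\cov(y_\alpha,y_\alpha-y_{\alpha'})=\tfrac12\var(y_\alpha-y_{\alpha'})+\tfrac12(\var y_\alpha-\var y_{\alpha'})\ge\tfrac34\sigma^4-\tfrac14\sigma^4 .
\]
Let $v=4u\sigma^{-4}\cov(X,y_\alpha)$, so that $\|v\|_\infty\le8u\sigma^{-5}$. Translation by $v$ increases every $y_\alpha-y_{\alpha'}$ by at least $2u$. Hence the left side of \eqref{eq:push} is at most $\E g(X+v)$, where $g=\psi^{\beta u}\1_{\{\alpha^*=\alpha\}}$.

Let $\xi$ be the standardised version of $y_\alpha(X)$. Then $v=s\cov(X,\xi)$ with $s\le8u\sigma^{-4}$. The Cameron--Martin formula, applied on the event $\{\xi\le\sqrt{2\kappa\ell}\}$, gives
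\[
\E g(X+v)\le e^{s\sqrt{2\kappa\ell}+s^2/2}\,\E g(X)+\zeta .
\]
This proves \eqref{eq:push} if $s\le\sqrt\ell$. If $s>\sqrt\ell$, then $e^{\kappa s\sqrt\ell}\zeta\ge1$ and \eqref{eq:push} is trivial.

\emph{Step 2: the law of $\alpha^*$.} In this step $\kappa=2$. Put $\lambda_1=2\beta\sqrt\ell$ and $\lambda_0=\lambda_1(1+8\beta/\sigma)$. Integrating \eqref{eq:push} with $\psi=1$ against $\lambda_1e^{-\lambda_1u}du$ gives
\[
\E e^{-\lambda_1\delta_\alpha}\le2(p_\alpha+\zeta),\qquad p_\alpha=\p(\alpha^*=\alpha).
\]
Summing over $\alpha$ proves (i). Next take $\psi=e^{-\lambda_1\delta_\alpha}$. Since $\tau_i\ge\sigma/2$, we have $\psi^s\le e^{4\lambda_1s/\sigma}\psi$. Apply \eqref{eq:push} to each face $\alpha'$, integrate against $\lambda_0e^{-\lambda_0u}du$, and sum over $\alpha'$. This yields
\[
\E[W_{\lambda_0}\1_{\{\alpha^*=\alpha\}}]\le\E[\psi W_{\lambda_0}]\le2(\E\psi+2d\zeta)\le4(p_\alpha+2d\zeta).
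\]
On $\{\alpha^*=\alpha\}$ we have $w_\alpha^{\lambda_0}=1/W_{\lambda_0}$. By Cauchy--Schwarz, $p_\alpha^2\le4(p_\alpha+2d\zeta)\E w_\alpha^{\lambda_0}$, and hence
\begin{equation}\label{eq:argmax}
p_\alpha\le8\,\E w_\alpha^{\lambda_0}+2/d .
\end{equation}

\emph{Step 3: derivatives.} We prove the following by induction on $r$, for all $\kappa$, all $\lambda\ge\sqrt\ell$ and all dimensions up to $d$, with $\ell$ held fixed:
\begin{equation}\label{eq:face}
\sum_{I\in[d]^{r-1}}|\partial_i\partial_IP(x)|\lesssim\lambda^r\Big(\p\big(|\Delta_A|\le1/\lambda,\ \alpha^*\in\{i,d+i\}\big)+\zeta\Big).
\end{equation}
Summation over $i$ then gives (ii), and \eqref{eq:argmax} gives (iii).

Let $Z=Z_\Lambda$, and let the subscript $-i$ denote deletion of coordinate $i$. Write $Z_{-i}=bZ_i+Z'$ with $Z'$ independent of $Z_i$. Then $\|b\|_\infty\le\sigma^{-2}$, and $\cov(Z')$ is invertible and $(r,\sigma)$-regular. Let $\phi$ be the density of $Z_i$, and let $\hat P(x')=\p(x'+Z'\in A_{-i})$, with $\hat P=1$ in dimension one. Then
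\[
\partial_iP(x)=\sum_{z\in\{a_i^-,a_i^+\}}\pm\,\phi(z-x_i)\,\hat P\big(x_{-i}+b(z-x_i)\big).
\]
For $0\le q<r$ we have $|\phi^{(q)}|\lesssim\lambda^q(\phi+\zeta)$. We also have
\[
\|\nabla^q\hat P(x')\|_1\lesssim\lambda^q\big(\p(x'+Z'\in A_{-i}^{1/(2\lambda)})+\zeta\big).
\]
This is trivial for $q=0$, and otherwise follows from the induction hypothesis with $2\lambda$ and $\kappa+1$. Hence the left side of \eqref{eq:face} is
\[
\lesssim\lambda^{r-1}\sum_z\Big(\phi(z-x_i)\,\p\big(X_{-i}\in A_{-i}^{1/(2\lambda)}\mid X_i=z\big)+\zeta\Big).
\]
If $|z'-z|\le\sigma^2/(2\lambda)$, then $\phi(z-x_i)\le C\phi(z'-x_i)+\zeta/\sigma$. Moreover, the conditional probability above is at most $\p(X_{-i}\in A_{-i}^{1/\lambda}\mid X_i=z')$. Averaging over such $z'$, the left side of \eqref{eq:face} is
\[
\lesssim\lambda^r\big(\p(X\in E_i^{1/\lambda})+\zeta\big),\qquad E_i^u=\{x\in A^u:\ |x_i-a_i^-|\le u\text{ or }|x_i-a_i^+|\le u\}.
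\]
Use this bound with $\lambda'=(1+4\beta/\sigma)\lambda$ in place of $\lambda$. On $E_i^{1/\lambda'}$ we have $|\Delta_A|\le1/\lambda'$ and $\min\{\delta_i,\delta_{d+i}\}\le u:=4/(\sigma\lambda')$. Since $1/\lambda'+\beta u=1/\lambda\le\ell^{-1/2}$, inequality \eqref{eq:push} with $\psi=\1_{\{|\Delta_A|\le1/\lambda'\}}$ yields \eqref{eq:face}.
\end{proof}

\section{Proofs of the Results from Section~\ref{sec:main}}\label{sec:proofs}

We begin with two reductions.

\emph{Lowering the rank.} Under (D) with $\mu\ne2/(m+1)$, we may replace $m$ by some $m'\le m$ for which (I) or (II) holds, and for which
\begin{equation}\label{eq:red}
\cE(L)\le C\big(L^{3/2}n^{-1/2}+L^2n^{-\mu}+L^{m-1}n^{1-m\mu}\big)\le CL/n^\gamma,\qquad1\le L\le n^\gamma .
\end{equation}
If $m=2$ or $\mu>2/3$, take $m'=2$ and use $\|\rho_n\|_{3/2}^3\le C(1+n^{2-3\mu})$. If $m\ge3$ and $m\mu\le2$, take $m'=m$. In the remaining case take $m'=\lfloor2/\mu\rfloor\ge3$. Then $1<m'\mu\le2<(m'+1)\mu$, and $L\le n^{\mu/2}$ implies $L^{m'-1}n^{1-m'\mu}\le L^2n^{-\mu}$.

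\emph{Splitting off white noise.} Under (B) we may write $G_k=\sqrt{1-\eps}\,Y_k+\sqrt\eps\,\xi_k$. Here $Y$ is as in Section~\ref{sec:general}, and the $\xi_k$ are standard Gaussian and independent of each other and of $Y$. Put
\[
f_k(y)=\E[\Phi_k(G_k)\mid Y_k=y],\qquad c_k(y)=\cov(\Phi_k(G_k)\mid Y_k=y).
\]
For $|g|\le1$, differentiating the Gaussian kernel and using Bessel's inequality for Hermite polynomials gives $|\nabla_y^a\,\E g(\sqrt{1-\eps}\,y+\sqrt\eps\,\xi)|\le\sqrt{a!}\,\eps^{-a/2}$. So $f_k$ and $c_k$ satisfy the derivative bounds of Section~\ref{sec:general}, uniformly in $p$.

Passing from $\Phi_k$ to $f_k$ multiplies the $q$th Hermite component by $(1-\eps)^{q/2}$. Hence $f_k$ has rank at least $m$ and $\cov f_k(Y_k)\preceq(1-\eps)\cov\Phi_k(G_k)$. Given $Y$, the vector $S_n$ is a sum of independent terms with mean $T$ and covariance $\Gamma$. Therefore the two meanings of $\Sigma$ agree, and
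\begin{equation}\label{eq:floor}
\Sigma\succeq\E\Gamma\succeq\eps\Sigma^0 .
\end{equation}
Under (S) we simply take $Y=G$, $f_k=\Phi_k$ and $c_k=0$. In both cases $\Sigma_{ii}\le C$, by \eqref{eq:Q}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Part (ii) is trivial if $\ell>n^\gamma$. By \eqref{eq:red}, it therefore suffices to prove $\dR(S_n,Z_n)\lesssim\cE(\ell)$ in cases (I) and (II). We may assume $\cE(\ell)\le c\sigma^C$ for constants of our choice, since otherwise there is nothing to prove.

Let $\sigma'$ be a small constant multiple of $\sigma$, and let $\Omega_0=\{\|\Gamma-\E\Gamma\|_\infty\le\sigma'^6/4\}$. By \eqref{eq:floor}, on $\Omega_0$ every $\Lambda_t$ is $(2m+3,\sigma')$-regular, and the deterministic scales $\tau_i=(\E\Lambda_t)_{ii}^{1/2}$ are admissible for it.

Since $|\nabla_k\Gamma_{ii'}|\le C/n$, each entry of $\Gamma$ is a $C\sqrt{\bar\rho_1}$-Lipschitz function of a standard Gaussian vector. Gaussian concentration and $\ell\bar\rho_1\le C\cE(\ell)$ give
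\[
\p(\Omega_0^c)\le2d^2\exp(-c\sigma^{12}/\bar\rho_1)\le(dn)^{-4m-4}.
\]
Let $h=\1_A$. Lemma~\ref{lem:indep}, applied conditionally on $Y$, gives $|\p(S_n\in A)-\Psi(1)|\lesssim\ell^{3/2}/\sqrt n$. Next, $\Psi(0)=\p(Z_n+\xi/n\in A)$, which differs from $\p(Z_n\in A)$ by $\lesssim\ell/n$, by \eqref{eq:Naz}.

For $t\in(0,1)$, Lemma~\ref{lem:rect}(iii) verifies the hypothesis of Theorem~\ref{thm:general} on $\Omega_0$, with $M\lesssim1$ and $L=(4\lambda_0/\sigma')^2\lesssim\ell$. As $\cE(L)\lesssim\cE(\ell)$, the theorem applies and gives $|\Psi'(t)|\lesssim\cE(\ell)$. The function $\Psi$ is continuous on $[0,1]$, so integration completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $S$ be one coordinate of $S_n$, and let $Z$ be the corresponding coordinate of $Z_n$. It suffices to find $x=x_n$ such that, for large $n$,
\begin{equation}\label{eq:tail}
p_n:=\p(S>x)\ge2\,\p(Z>x)\qquad\text{and}\qquad p_n\ge e^{-C_0n^\gamma}.
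\end{equation}
Indeed, let $d'=\lfloor1/p_n\rfloor\le d$, and consider the event that the first $d'$ coordinates are at most $x$. This gives
\[
\dR(S_n,Z_n)\ge(1-p_n/2)^{d'}-(1-p_n)^{d'}\ge\tfrac12p_nd'(1-p_n)^{d'-1}\ge\frac1{4e}>\frac1{11}.
\]

Let $\overline{\mathcal N}$ be the standard normal tail function. We use Cram\'er's theorem \cite[Ch.~VIII]{Pet}: for bounded i.i.d.\ variables $X_k$ with mean zero and variance one,
\begin{equation}\label{eq:cramer}
\p(X_1+\dots+X_N>y\sqrt N)=(1+o(1))\,\overline{\mathcal N}(y)\exp\Big(\frac{y^3\,\E X_1^3}{6\sqrt N}\Big),\qquad0\le y=o(N^{1/4}).
\end{equation}
The Gaussian sequence is $(g_k,\xi_{k,1},\dots,\xi_{k,m})$, where the $\xi_{k,s}$ are i.i.d.\ and independent of $(g_k)$. Below, $B$ is a large constant.

\emph{Case $\mu\ge2/3$.} Let $(g_k)$ be i.i.d., and take $\varphi=\prod_{s\le m}(\1_{\{\xi_s>1\}}-\overline{\mathcal N}(1))$. This function has rank at least $m$ and a positive third moment. Then \eqref{eq:cramer} gives \eqref{eq:tail} with $x=Bn^{1/6}$. This is the known obstruction for independent data; see \cite[Prop.~1.1]{FK}.

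In the other two cases, let $(g_k)$ be fractional Gaussian noise with $H=1-\mu/2$ and autocovariance $\varrho$. Put $v_k=n^{\mu-1}\sum_{j\le n}\varrho(k-j)$, so that $c\le v_k\le C$ for $k\in[n]$. The squared Cameron--Martin norm of $v$ is $\var(n^{\mu-1}\sum_{k\le n}g_k)\le Cn^\mu$. By Cauchy--Schwarz, for any Borel set $E\subset\R^n$,
\begin{equation}\label{eq:CM}
\p(g+\theta v\in E)\ge\tfrac12\quad\Longrightarrow\quad\p(g\in E)\ge\tfrac14e^{-C\theta^2n^\mu}.
\end{equation}

\emph{Case $2/(m+1)\le\mu<2/3$.} Take $\varphi=\1_{\{g>0\}}\prod_{s\le m}\sgn(\xi_s)$, which has rank at least $m$. Then $\var S=1/2$, and $\sqrt nS$ is a sum of $N=\#\{k\le n:g_k>0\}$ independent signs.

After a small shift $\theta v$, the ratio $N/n$ has mean at least $1/2+c\theta$. By Hermite expansion, its variance is at most $n^{-2}\sum_{k,j}\varrho(k-j)\le Cn^{-\mu}$. Take $\theta$ to be a large multiple of $n^{-\mu/2}$. Chebyshev's inequality and \eqref{eq:CM} give $\p(N/n\ge1/2+n^{-\mu/2})\ge c_0$ for some $c_0>0$. Let $x^2=Bn^{\mu/2}$, so that $x=o(n^{1/4})$. By \eqref{eq:cramer}, applied conditionally on $N$,
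\[
\frac{p_n}{\p(Z>x)}\ge(c_0+o(1))\,\frac{\overline{\mathcal N}\big(x/\sqrt{1/2+n^{-\mu/2}}\big)}{\overline{\mathcal N}(\sqrt2\,x)}\longrightarrow c_0e^{2B}.
\]
For large $B$ this gives \eqref{eq:tail}.

\emph{Case $1/m<\mu<2/(m+1)$.} Let $P$ be the monic orthogonal polynomial of degree $m$ for the Gaussian weight restricted to $[-1,1]$. Take $\varphi=cP(g)\1_{\{|g|\le1\}}$ with $c$ so small that $|\varphi|\le1$. This function has rank exactly $m$, and $\bar\varphi(s)=\E\varphi(g_1+s)$ satisfies $\bar\varphi(s)=c's^m+O(|s|^{m+1})$ with $c'>0$.

Let $\theta^2=Bn^{\gamma-\mu}$. Then $\theta\to0$, $\theta^2n^\mu=Bn^\gamma$ and $n\theta^{2m}=B^mn^\gamma$. After the shift $\theta v$, the mean of $S$ is at least $2x$, where $x=c\sqrt n\,\theta^m$. To bound the variance, use
\[
\cov\big(\varphi(g_k+s),\varphi(g_j+s')\big)=\sum_{b\ge1}\frac{\varrho(k-j)^b}{b!}\bar\varphi^{(b)}(s)\bar\varphi^{(b)}(s').
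\]
The terms with $b\ge m$ sum to at most $\varrho(k-j)^m$. For $b<m$ we have $|\bar\varphi^{(b)}(s)|\le C|s|^{m-b}$. So the shifted variance is at most
\[
C\Big(\log n+\sum_{b=1}^m\theta^{2(m-b)}n^{1-b\mu}\Big)=o(n\theta^{2m}).
\]
Chebyshev's inequality and \eqref{eq:CM} give $p_n\ge\frac14e^{-CBn^\gamma}$. Since $\var Z\le C$, we also have $\p(Z>x)\le e^{-cB^mn^\gamma}$. As $m\ge2$, \eqref{eq:tail} holds for large $B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Theorem~\ref{thm:upper}(ii) shows that (ii) implies (i). At $\mu=2/(m+1)$, apply it with a slightly smaller $\mu$.

Conversely, suppose that $\log d\ge cn^\gamma$ along a subsequence. Choose $c'\in(0,1)$ with $C_0c'^{\,\gamma}\le c$. Use the model of Theorem~\ref{thm:lower} for $k\le c'n$, and put $\Phi_k=0$ for larger $k$. Taking independent copies does not change $K$ or $\eps$, and $\Sigma^0$ is bounded below by a fixed multiple of $I_d$. Since $\dR$ is scale invariant, $\dR(S_n,Z_n)\ge1/11$ for all large $n$ in the subsequence.
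\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Fix $A$, take $\tau_i=\Sigma_{ii}^{1/2}$ and $\lambda\ge\sqrt\ell$, and put $L=(2\lambda/\sigma)^2$. Let $\chi$ be smooth and non-increasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
\[
h^-=\chi(F_\lambda+1),\qquad h^+=\chi(F_{2\lambda}-F_\lambda).
\]
Since $1\le W_{2\lambda}\le W_\lambda$, we have $h^-\le\1_A\le h^+$, and $h^+=h^-$ unless $\lambda|y^*|\le1+\log W_\lambda$.

Let $h$ be either function. By \eqref{eq:gibbs} and the chain rule, $\nabla^rh$ is dominated by $C_rL^{r/2}\varpi$ at every point. So Theorem~\ref{thm:general} and \eqref{eq:red} give $|\Psi(1)-\Psi(0)|\le CL/n^\gamma$; this bound is trivial if $L>cn^\gamma$. Removing the term $n^{-2}I_d$ from $\Lambda_0$ and $\Lambda_1$ costs $CL/n^2$.

Under (B) we must also replace $T+Z_\Gamma$ by $S_n$. Work conditionally on $Y$ and let $S'=S_n-T$. Leaving out one summand at a time, Taylor's formula gives, for smooth $g$,
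\[
\big|\E[\langle S',\nabla g(S')\rangle-\langle\Gamma,\nabla^2g(S')\rangle\mid Y]\big|\le Cn^{-1/2}\sup\|\nabla^3g\|_1 .
\]
Interpolation along $T+\sqrt s\,S'+\sqrt{1-s}\,Z_\Gamma$ then shows that the replacement costs $CL^{3/2}/\sqrt n$.

Combining these estimates with \eqref{eq:Naz}, we obtain for all $u\ge1$
\[
\dR(S_n,Z_n)\le C\big(L/n^\gamma+u\sqrt\ell/\lambda\big)+\sup_A\p(\log W_\lambda(Z_n)>u).
\]
For (i), we may assume $s:=\ell/n^\gamma\le1$. Take $\lambda=\lambda_0s^{-1/3}$ and $u=\log(e/s)$. By Lemma~\ref{lem:rect}(i), the last probability is at most $6s$. So the bound is $\lesssim s^{1/3}\log(e/s)\lesssim s^{1/4}$. For (ii), use $W_\lambda\le2d$, and take $u=\ell$ and $\lambda=\sqrt\ell\,n^{\gamma/3}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unb}]
We may assume that $n\sigma$ is large. Let $B=(C\ell)^{1/s}$. For $\varphi=\varphi_{k,i}$, the function $\psi=\varphi\1_{\{|\varphi|>B\}}$ has Gaussian $L^2$ norm at most $(dn)^{-3}$. By hypercontractivity, the Gaussian $L^1$ and $L^2$ norms are equivalent on polynomials of degree less than $m$, uniformly in $p$. The Hahn--Banach theorem therefore gives a function $\psi'$ with $|\psi'|\le C(dn)^{-3}$ that has the same inner products with these polynomials as $\psi$.

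The function $\varphi'=\varphi-\psi+\psi'$ has rank at least $m$ and is bounded by $CB$. Let $S_n'$ be the corresponding sum, and let $(Z_n,Z_n')$ be Gaussian with the covariance of $(S_n,S_n')$. Both $\E\|S_n-S_n'\|_\infty$ and $\E\|Z_n-Z_n'\|_\infty$ are at most $C/n^2$. Markov's inequality and \eqref{eq:Naz} give $\dR(S_n,Z_n)\le\dR(S_n',Z_n')+C\sqrt\ell/(\sigma n)$. Now apply Theorem~\ref{thm:upper} to the functions $\varphi'/(CB)$, with $\sigma$ replaced by $c\sigma/B$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:indep}}\label{app}

We follow the mixed smoothing and exchangeable pair argument of \cite{CCK23,FK}, with Lemma~\ref{lem:rect}(ii) as the derivative estimate. We may assume $\ell^3\le n$. Let $Z=Z_\Lambda$ be independent of $S$, and let $\delta=\dR(S,Z)$. For $w>0$ and $t\in[t_0,1]$, where $t_0=\ell/n$, put
\begin{gather*}
h=\frac1w\int_0^w\1_{A^s}\,ds,\qquad h_t(x)=\E h(x+\sqrt tZ),\\
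S^t=\sqrt{1-t}\,S+\sqrt t\,Z,\qquad\lambda_t=\sqrt{\ell/t}\le\sqrt n .
\end{gather*}
Conditioning on the Gaussian part shows that $\dR(S^t,Z)\le\delta$. Hence, by \eqref{eq:Naz},
\[
\int_0^w\p\big(|\Delta_A(S^t)-s|\le5/\lambda_t\big)\,ds\lesssim\min\{w,\lambda_t^{-1}\}\big((w+\lambda_t^{-1})\sqrt\ell+\delta\big)\lesssim\lambda_t^{-1}(w\sqrt\ell+\delta).
\]
After rescaling by $\sqrt t$, Lemma~\ref{lem:rect}(ii) therefore gives, for $r\in\{2,4\}$,
\begin{equation}\label{eq:loc}
\E\sup_{\|z\|_\infty\le4/\sqrt n}\|\nabla^rh_t(\sqrt{1-t}\,S+z)\|_1\lesssim\lambda_t^{r-1}(\sqrt\ell+\delta/w).
\end{equation}
It also gives $\|\nabla^2h_t\|_1\lesssim n$ everywhere.

Let $(X_k')$ be an independent copy of $(X_k)$. Put $\tilde X_k=(X_k-X_k')/\sqrt n$ and $\hat\Lambda=\frac12\sum_k\tilde X_k\tilde X_k^\top$. By Hoeffding's inequality, $\|\hat\Lambda-\Lambda\|_\infty\le C\sqrt{\ell/n}$ outside an event of probability $n^{-2}$. For smooth $g$, exchangeability and the trapezoidal rule give
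\begin{align*}
\E\langle S,\nabla g(S)\rangle&=\frac12\sum_k\E\int_0^1\nabla^2g(S-s\tilde X_k)[\tilde X_k,\tilde X_k]\,ds\\
&=\E\langle\hat\Lambda,\nabla^2g(S)\rangle+O\Big(\frac1n\E\sup_{\|z\|_\infty\le4/\sqrt n}\|\nabla^4g(S+z)\|_1\Big).
\end{align*}
Here the endpoints $s=0$ and $s=1$ have the same expectation, as is seen by swapping $X_k$ and $X_k'$. Apply this identity to $g(x)=h_t(\sqrt{1-t}\,x)$ and use \eqref{eq:loc}. We get
\[
\Big|\frac d{dt}\E h(S^t)\Big|\lesssim\big(\lambda_t\sqrt{\ell/n}+\lambda_t^3/n\big)(\sqrt\ell+\delta/w).
\]
Integration over $[t_0,1]$ yields $|\E h(S^{t_0})-\E h(Z)|\lesssim\ell n^{-1/2}(\sqrt\ell+\delta/w)$.

Finally, $\|S\|_\infty\le2\sqrt n$. So $\|S^{t_0}-S\|_\infty\le w$ outside an event of probability $1/n$, provided that $w\ge C\ell/(\sigma\sqrt n)$. Apply the last estimate with $A^w$ and $A^{-2w}$ in place of $A$, and use \eqref{eq:Naz}. If $A^{-2w}$ has empty interior, \eqref{eq:Naz} gives $\p(Z\in A)\lesssim w\sqrt\ell$ directly. It follows that
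\[
\delta\lesssim w\sqrt\ell+\frac\ell{\sqrt n}\Big(\sqrt\ell+\frac\delta w\Big).
\]
Choose $w=C'\sigma^{-C'}\ell/\sqrt n$ with $C'$ large. The term containing $\delta$ is then absorbed into the left side, which proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{AW} R. Adamczak and P. Wolff, Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order, \emph{Probab. Theory Related Fields} 162 (2015).

\bibitem{Arc} M. A. Arcones, Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors, \emph{Ann. Probab.} 22 (1994).

\bibitem{AL} P. M. Aronow and P. Lopatto, Optimal central limit theorem for bounded random variables in high dimensions, arXiv:2609.07067.

\bibitem{BK} A. Basse-O'Connor and D. Kramer-Bang, Quantitative bounds for high-dimensional non-linear functionals of Gaussian processes, arXiv:2502.17718.

\bibitem{BM} P. Breuer and P. Major, Central limit theorems for non-linear functionals of Gaussian fields, \emph{J. Multivariate Anal.} 13 (1983).

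\bibitem{CCW} J. Chang, X. Chen and M. Wu, Central limit theorems for high dimensional dependent data, \emph{Bernoulli} 30 (2024).

\bibitem{CCK13} V. Chernozhukov, D. Chetverikov and K. Kato, Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors, \emph{Ann. Statist.} 41 (2013).

\bibitem{CCK17} V. Chernozhukov, D. Chetverikov and K. Kato, Central limit theorems and bootstrap in high dimensions, \emph{Ann. Probab.} 45 (2017).

\bibitem{CCKK} V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike, Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions, arXiv:2611.21474.

\bibitem{CCK23} V. Chernozhukov, D. Chetverikov and Y. Koike, Nearly optimal central limit theorem and bootstrap approximations in high dimensions, \emph{Ann. Appl. Probab.} 33 (2023).

\bibitem{FK} X. Fang and Y. Koike, High-dimensional central limit theorems by Stein's method, \emph{Ann. Appl. Probab.} 31 (2021).

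\bibitem{FKLZ} X. Fang, Y. Koike, S.-H. Liu and Y.-K. Zhao, High-dimensional central limit theorems by Stein's method in the degenerate case, arXiv:2305.17365.

\bibitem{KN} S. Kuzgun and D. Nualart, Rate of convergence in the Breuer--Major theorem via chaos expansions, arXiv:1905.04324.

\bibitem{Lat} R. Lata{\l}a, Estimates of moments and tails of Gaussian chaoses, \emph{Ann. Probab.} 34 (2006).

\bibitem{LM} M. E. Lopes and R. Masini, High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance, arXiv:2611.17923.

\bibitem{MPZ} P. Mansanarez, G. Poly and G. Zheng, Breuer--Major--Donsker invariance principle, arXiv:2607.11469.

\bibitem{NN} I. Nourdin and D. Nualart, The functional Breuer--Major theorem, \emph{Probab. Theory Related Fields} 176 (2020).

\bibitem{NP} I. Nourdin and G. Peccati, The optimal fourth moment theorem, \emph{Proc. Amer. Math. Soc.} 143 (2015).

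\bibitem{NPY19} I. Nourdin, G. Peccati and X. Yang, Berry--Esseen bounds in the Breuer--Major CLT and Gebelein's inequality, \emph{Electron. Commun. Probab.} 24 (2019).

\bibitem{NPY22} I. Nourdin, G. Peccati and X. Yang, Multivariate normal approximation on the Wiener space: new bounds in the convex distance, \emph{J. Theoret. Probab.} 35 (2022).

\bibitem{Pet} V. V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.

\bibitem{PT} V. Pipiras and M. S. Taqqu, \emph{Long-Range Dependence and Self-Similarity}, Cambridge University Press, 2017.

\bibitem{Pis} G. Pisier, Probabilistic methods in the geometry of Banach spaces, in \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.

\bibitem{Tal} M. Talagrand, \emph{Mean Field Models for Spin Glasses, Volume I}, Springer, 2011.

\bibitem{ZKW} P. S. Zhai, M. Kolar and W. B. Wu, Simultaneous inference for covariance and precision matrices of long-range dependent time series, arXiv:2604.16219.

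\bibitem{ZW} D. Zhang and W. B. Wu, Gaussian approximation for high dimensional time series, \emph{Ann. Statist.} 45 (2017).

\end{thebibliography}

\end{document}
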